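\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Hb}{\mathbf H}
\newcommand{\gf}{\mathfrak g}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\cvw}{\xrightarrow{\mathcal D}}
\newcommand{\cvp}{\xrightarrow{\mathcal P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{corol}[Th]{Corollary}
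\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{Rq}{Remark}[section]
\numberwithin{equation}{section}

\title{Phase transitions for top eigenvalues of sample covariance matrices of nonlinear long memory random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a stationary Gaussian field on $\Z^2$ whose covariance decays like $|x|^{-\alpha}$, $0<\alpha<2$, and let $G$ be a function of Hermite rank $m$. We study the top eigenvalues of
$$S=\frac1nXX^\top,\qquad X=(G(\xi_{i,j}))_{i\le N,\,j\le n},$$
when $N$ and $n$ grow proportionally. The data are nonlinear and non-separable, with memory in both indices.

There are two phase transitions. If $m\alpha<1$, the top eigenvalues have order $n^{1-m\alpha}$, and their joint limit is given by a random compact operator whose kernel is a Wick power of a fractional Gaussian field. If $m\alpha>1$, they converge to the edge of the limiting spectral distribution. When this edge is regular and $G$ is non-degenerate, the largest eigenvalue has Tracy--Widom fluctuations for $\alpha>4/3$, and already for $\alpha>2/3$ if $G$ is even or odd. Both exponents are optimal: below them we obtain Gaussian, respectively Rosenblatt, fluctuations of larger order.

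Thus the Tracy--Widom law can hold when the covariances of the entries are not summable, and it can fail when they are.
\end{abstract}

\section{Introduction}
\paragraph{Background and related work.}
Let $(\xi_x)_{x\in\Z^2}$ be a stationary standard Gaussian field with
\begin{equation}\label{eq:LM}
r(x):=\E\xi_0\xi_x\sim\kappa|x|^{-\alpha}\quad(|x|\to\infty),\qquad \kappa>0,\quad 0<\alpha<2 .
\end{equation}
The fields $G(\xi_x)$ are the basic examples of nonlinear long memory. If $G$ is centered with Hermite rank $m$, their covariance decays like $|x|^{-m\alpha}$. Their partial sums obey the usual CLT for $m\alpha>2$ \cite{BM} and a non-central limit theorem for $m\alpha<2$ \cite{DM,Taq}. We ask for the corresponding classification of the largest eigenvalues of
\begin{equation}\label{eq:S}
S=\frac1nXX^\top,\qquad X=(G(\xi_{i,j}))_{1\le i\le N,\ 1\le j\le n}.
\end{equation}

Top eigenvalues under long memory were studied by Merlev\`ede, Najim and Tian \cite{MNT}. Tian \cite{Tian} extended their work to a joint CLT for separable data $C^{1/2}ZT^{1/2}$ with $T$ a long memory Toeplitz matrix. There the top eigenvalues follow those of $T$, which are governed by a deterministic compact operator. Both papers rely on a linear representation of the data, and \cite[Section 3.3]{MNT} asks what happens without one.

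For nonlinear stationary fields the limiting spectral distribution (LSD) is well understood, with short or long memory \cite{AZ,BMP,PP}. Results on extreme eigenvalues need much faster decorrelation. Edge universality for correlated Hermitian matrices was proved in \cite{AC,AEKS}. The version of Erd\H os, Henheik and Riabov \cite{EHR} requires summable cumulants, which for power laws means an exponent larger than $2$; the norm bound of Reker \cite{Rek} also assumes summability. Banna, Dabo and Merlev\`ede \cite{BDM} recently located the spectrum for bounded nonlinear functionals of an i.i.d.\ field with exponentially decaying dependence. Tracy--Widom limits for nonlinear data with independent columns appear in \cite{CL}. In the physics literature, Saberi and Moessner \cite{SM} studied a symmetrized matrix with $G=\operatorname{sign}$, so that $m=1$. They found that the LSD has bounded support exactly when $\alpha>1$, and they predicted the order of the large eigenvalues for $\alpha<1$.

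\paragraph{Introduction to the results.}
Put $q=2$ if $G$ is even or odd, and $q=1$ otherwise. We obtain the following picture for $\lambda_1(S)$.
\begin{center}
\begin{tabular}{lll}
Range & Scale of fluctuations & Limit law\\\hline
$m\alpha<1$ & $n^{1-m\alpha}$ & squared norm of a random compact operator\\
$m\alpha>1$, $q\alpha<4/3$ & $n^{-q\alpha/2}$ & Gaussian ($q=1$), Rosenblatt ($q=2$)\\
$m\alpha>1$, $q\alpha>4/3$ & $n^{-2/3}$ & Tracy--Widom
\end{tabular}
\end{center}
The first transition (Theorems \ref{th:strong} and \ref{th:edge}) holds for every measurable $G$ of polynomial growth. It occurs at $m\alpha=1$, and not at the classical value $m\alpha=2$, because the norm only feels correlations along single rows and columns. The second (Theorem \ref{th:fluct}) is proved at a regular edge and for non-degenerate $G$, a class containing all polynomials. Its location does not depend on $m$. It has the form of the Harris criterion for correlated disorder \cite{Har,WH}: the slow modes of $\xi$ move the edge by $n^{-q\alpha/2}$, and universality survives when this is smaller than $n^{-2/3}$. To our knowledge, this is the first Tracy--Widom theorem for stationary fields with non-summable power law covariance.

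The norm estimates combine Pisier's Gaussian inequality with the iterated noncommutative Khintchine inequality (see \cite{Pis03,BLNH}), and use the sharp bounds of \cite{BBH,BH}. For the fluctuations we condition on the long range part of $\xi$ and apply the four moment method of Tao and Vu \cite{TV}. This leads to a signal-plus-noise matrix covered by Zhang, Liu and Pan \cite{ZLP}, so that no local law for the long memory matrix is needed. The eigenvalue then fluctuates around a random edge, as in \cite{LS,HLY}. We identify the law of this edge by a non-central limit theorem for linear spectral statistics. Its proof uses second derivatives, in the spirit of \cite{Cha}.

\paragraph{Organization.}
Section \ref{sec:main} contains the statements. Sections \ref{sec:strong} and \ref{sec:edge} treat the two sides of $m\alpha=1$. Section \ref{sec:lss} deals with linear statistics and Section \ref{sec:fluct} with the fluctuations of $\lambda_1(S)$. A moment computation is given in the appendix.

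\paragraph{Notations.}
We assume $N\le n$, which transposition permits, and limits are taken as $n\to\infty$ with $N/n\to y\in(0,1]$. We put $D_n=\{1,\dots,N\}\times\{1,\dots,n\}$, $D=[0,y]\times[0,1]$ and $\la x\ra=1+|x|$. A field and the matrix of its values on $D_n$ bear the same name. Eigenvalues $\lambda_j$ and singular values $s_j$ are in decreasing order. The operator, Frobenius and Schatten norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_p}$, and
$$\Hb(A)=\frac1{\sqrt n}\begin{pmatrix}0&A\\A^\top&0\end{pmatrix}.$$
The $H_k$ are the monic Hermite polynomials, and $\wick{g^k}=v^{k/2}H_k(g/\sqrt v)$ for a centered Gaussian $g$ of variance $v$. Integrals over the circle $\T$ are normalized. A white noise is a field of independent standard Gaussians. The constants $K,c>0$ may change from line to line.

\section{Main theorems}\label{sec:main}
\subsection{The model}
\begin{enumerate}[leftmargin=*,label={\bf A\arabic*}]
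\item\label{A1} The field $\xi$ satisfies \eqref{eq:LM}, and $\xi=\tau V+\zeta$ with $\zeta=b*W$. Here $\tau>0$, the white noises $V,W$ are independent, and $|b(x)|\le K\la x\ra^{-1-\alpha/2}$.
\item\label{A2} The function $G$ is measurable, polynomially bounded and not a.e.\ zero, and $\E G(\xi_0)=0$.
\end{enumerate}
Set $c_k=\E G(\xi_0)H_k(\xi_0)$. The Hermite rank is $m=\min\{k:c_k\ne0\}$. The field $X_x=G(\xi_x)$ has covariance $\rho(x)=\sum_{k\ge m}c_k^2r(x)^k/k!$. We denote by $\varphi$ and $F$ the spectral densities of $\xi$ and $X$.

\begin{Rq}
Suppose that $\varphi$ is positive and smooth away from $0$, that $\varphi(\omega)\sim c|\omega|^{\alpha-2}$ at $0$, and that $|\partial^k\varphi|\le K_k|\omega|^{\alpha-2-|k|}$. Then \ref{A1} holds: take $\tau^2=\frac12\inf\varphi$, let $b$ be the Fourier coefficients of $(\varphi-\tau^2)^{1/2}$, and decompose dyadically. An example is the fractional field $\varphi\propto(2-\cos\omega_1-\cos\omega_2)^{\alpha/2-1}$.
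\end{Rq}

\subsection{Convergence of largest eigenvalues}\label{sec:conv}
Let $\mathcal G$ be the centered generalized Gaussian field on $\R^2$ with covariance $\kappa|x-x'|^{-\alpha}$. Cut $D$ into $J\times J$ equal cells, and let $\mathcal G_J$ be the step function formed by the averages of $\mathcal G$ over the cells. Let $\mathcal K_{m,J}:L^2(0,1)\to L^2(0,y)$ be the integral operator with kernel $\wick{\mathcal G_J^m}$.

\begin{Th}\label{th:strong}
Assume \ref{A1}, \ref{A2} and $m\alpha<1$. There is a random compact operator $\mathcal K_m$ such that $\E\|\mathcal K_{m,J}-\mathcal K_m\|^2\to0$ as $J\to\infty$. For every fixed $k$,
$$n^{m\alpha-1}\bigl(\lambda_1(S),\dots,\lambda_k(S)\bigr)\cvw\Bigl(\frac{c_m}{m!}\Bigr)^2\bigl(s_1(\mathcal K_m)^2,\dots,s_k(\mathcal K_m)^2\bigr).$$
\end{Th}
The variable $\la1,\mathcal K_m1\ra=\int_D\wick{\mathcal G^m}$ is the Dobrushin--Major limit. So, in contrast with \cite{MNT,Tian}, the top eigenvalues are random at leading order.

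We now describe the LSD. View $F$ as an integral operator on $L^\infty(\T)$, and let $\|F\|_*$ be the larger of the norms of $F$ and of its transpose $F^\top$. We shall see that $\|F\|_*<\infty$ if $m\alpha>1$. Define functions on $\T$ by $M_{1,0}=M_{2,0}=1$ and
\begin{equation}\label{eq:M}
M_{1,k}=\sum_{i+j=k-1}M_{1,i}\,FM_{2,j},\qquad M_{2,k}=y\sum_{i+j=k-1}M_{2,i}\,F^\top M_{1,j}.
\end{equation}
For large $z$, the series $g_l(\omega;z)=\sum_kz^{-2k-1}M_{l,k}(\omega)$ solve the quadratic vector equation
\begin{equation}\label{eq:QVE}
\frac1{g_1}+Fg_2=z,\qquad \frac1{g_2}+yF^\top g_1=z .
\end{equation}
By the Stieltjes representation of its solution \cite[Theorem 2.1]{AEK}, $(M_{l,k}(\omega))_k$ is the moment sequence of a probability measure on $[0,4\|F\|_*]$. Let $\mu$ be the measure with moments $\int M_{1,k}$. Let $e_+=z_+^2$ be the maximum of its support. Since $\int M_{2,k}=y\int M_{1,k}$ for $k\ge1$, we have $M_{l,k}\le e_+^k$ a.e. Hence the series converge, and \eqref{eq:QVE} holds, for all $z>z_+$.

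\begin{Th}\label{th:edge}
Assume \ref{A1} and \ref{A2}. If $m\alpha>1$, then $\mu$ is the LSD of $S$, and $\lambda_j(S)\cvp e_+$ for every fixed $j$. If $m\alpha\le1$, then $\lambda_1(S)\cvp\infty$.
\end{Th}

\subsection{Fluctuations of the largest eigenvalue}
Let $v(u)$, $\kappa_3(u)$ and $\kappa_4(u)$ be the variance, skewness and kurtosis of $G(u+\tau V_0)$.
\begin{enumerate}[leftmargin=*,label={\bf A\arabic*}]\setcounter{enumi}{2}
\item\label{A3} (Non-degeneracy) $\inf v>0$, $\sup\kappa_4<\infty$ and $\inf(\kappa_4-\kappa_3^2-1)>0$.
\item\label{A4} (Regular edge) $\sup_{z>z_+}\|g_l(\cdot;z)\|_\infty<\infty$ for $l=1,2$.
\end{enumerate}
The inequality $\kappa_4>\kappa_3^2+1$ fails only for two-point laws. Thus \ref{A3} holds for every non-constant polynomial and for $|u|^p-\E|\xi_0|^p$ with $p\ge1$, since the standardized moments tend to the Gaussian ones as $|u|\to\infty$. By compactness it also holds for non-constant continuous periodic functions. Assumption \ref{A4} is the analogue of the bounded Green function assumption of \cite{EHR}, and involves only $F$ and $y$.

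\begin{prop}\label{prop:reg}
Assume \ref{A1}, \ref{A2} and $m\alpha>1$. Then \ref{A4} holds in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $m\alpha\ge2$.
\item $F=v_0+F_0$ with $v_0$ constant, $F_0\ge0$ and $\|F_0\|_*<yv_0/64$.
\end{enumerate}
\end{prop}
Case (b) occurs for all $m\alpha>1$. Take $\xi=\sqrt{1-\theta}\,V+\sqrt\theta\,\zeta^0$, where $\zeta^0$ is a fixed standard field with spectral density $\varphi_0$. Then $F_0=\sum_{k\ge m}c_k^2\theta^k\varphi_0^{*k}/k!$ has $\|F_0\|_*=O(\theta^m)$, so (b) holds for small fixed $\theta$.

Let $F^{(q)}\in L^1(\T^2)$ have the Fourier coefficients $\partial_u^q\cov\bigl(G(\xi_0+u),G(\xi_x+u)\bigr)|_{u=0}$. With $g_1g_2$ standing for $g_1(\omega_1;z)g_2(\omega_2;z)$, put
\begin{equation}\label{eq:sigma}
\sigma=\frac{e_+}{q!}\lim_{z\downarrow z_+}\frac{\partial_z\iint F^{(q)}g_1g_2}{\partial_z\iint Fg_1g_2}.
\end{equation}
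The existence of $F^{(q)}$ and of this limit is part of the proof. For $q\alpha<2$, let $Z_q=y^{-1}\int_D\wick{\mathcal G^q}$. Thus $Z_1$ is Gaussian and $Z_2$ is a Rosenblatt variable. Let $\chi$ be an independent variable with the GOE Tracy--Widom law.

\begin{Th}\label{th:fluct}
Assume \ref{A1}--\ref{A4} and $m\alpha>1$. There are deterministic numbers $e_n\to e_+$ and $\gamma>0$ such that
\begin{align*}
n^{2/3}(\lambda_1(S)-e_n)&\cvw\gamma\chi&&\text{if }q\alpha>4/3,\\
n^{2/3}(\lambda_1(S)-e_n)&\cvw\gamma\chi+\sigma Z_q&&\text{if }q\alpha=4/3,\\
n^{q\alpha/2}(\lambda_1(S)-e_n)&\cvw\sigma Z_q&&\text{if }q\alpha<4/3.
\end{align*}
Moreover $\sigma>0$ whenever $F^{(q)}$ is nonnegative and not zero.
\end{Th}

For polynomial $G$, the Hermite expansion of $G(\cdot+u)$ gives
$$F^{(1)}=2\sum_{k\ge1}\frac{c_kc_{k+1}}{k!}\varphi^{*k},\qquad F^{(2)}=2\sum_{k\ge1}\frac{c_{k+1}^2+c_kc_{k+2}}{k!}\varphi^{*k}.$$
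Hence $\sigma>0$ for $G=H_m+H_{m+1}$, and for $G=H_m$ with $m\ge2$. With Proposition \ref{prop:reg}(a), this shows that both thresholds are sharp.

\begin{corol}
Assume \ref{A1}.
\begin{enumerate}
\item For $G=H_2+H_3$, the fluctuations of $\lambda_1(S)$ are non-degenerate Gaussian if $1\le\alpha<4/3$, and Tracy--Widom if $\alpha>4/3$.
\item For $G=H_4$, they are non-degenerate Rosenblatt if $1/2\le\alpha<2/3$, and Tracy--Widom if $\alpha>2/3$.
\end{enumerate}
\end{corol}
For $G=H_4$ and $1/2<\alpha<2/3$, the entries have summable covariance and satisfy the usual CLT, yet the Tracy--Widom law fails. Conversely, Proposition \ref{prop:reg}(b) gives Tracy--Widom examples with $\rho(x)\asymp|x|^{-\beta}$ for every $\beta\in(1,2)$: take $G(u)=u$ and $\alpha=\beta$.

\begin{Rq}
Three cases are not settled here: the exact growth of $\lambda_1(S)$ at $m\alpha=1$, the fluctuations when \ref{A3} fails (for instance $G=\operatorname{sign}$), and the fluctuations at an irregular edge. We do not claim that \ref{A4} is automatic for $1<m\alpha<2$.
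\end{Rq}

\section{Norm estimates and proof of Theorem \ref{th:strong}}\label{sec:strong}
\subsection{Some preparation}
We need a class of fields that contains $X$ and the auxiliary fields used later. Let $U$ be a white noise independent of $W$.

\begin{defi}
A centered field $Y_x=\Gamma(\zeta_x,U_x)$ is \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $u\mapsto\|\Gamma(u,U_0)\|_p$ is polynomially bounded for each $p$;
\item $a(u)=\E\Gamma(u,U_0)$ is smooth, with polynomially bounded derivatives;
\item $\|\Gamma(u,U_0)-\Gamma(u',U_0)\|_2\le K(\la u\ra\la u'\ra)^K|u-u'|^{1/4}$.
\end{enumerate}
It has \emph{rank at least $m$} if $\E a^{(k)}(\zeta_0)=0$ for $k<m$.
\end{defi}

Let $\Gamma(u,\cdot)$ be the increasing rearrangement of $G(u+\tau\,\cdot)$ under the Gaussian measure. Then $(\zeta,Y)$ has the law of $(\zeta,X)$. Properties (i) and (ii) are clear, and $\E a^{(k)}(\zeta_0)=c_k$. For (iii), the monotone coupling minimizes the $L^2$ distance, while $u+\tau V_0$ and $u'+\tau V_0$ can be coupled to agree with probability at least $1-K|u-u'|$. The Cauchy--Schwarz inequality then gives (iii). So $X$ may be treated as an admissible field of rank $m$.

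Write $\zeta_x=W(h_x)$ with $h_x=b(x-\cdot)\in\ell^2(\Z^2)$, and let $\nabla$ be the gradient in $W$. For $k:[0,\infty)\to[0,\infty)$, put $[k]_s=(n^{-1}\sum_{|i|<n}k(|i|)^s)^{1/s}$.

\begin{lemma}\label{lem:key}
Let $A_x$, $x\in D_n$, be smooth functions of finitely many variables $W(h)$, with polynomially bounded derivatives. Suppose that $\E\nabla^jA_x=0$ for $0\le j<m$, and that
$$\nabla^mA_x=\sum_\nu\theta_x^\nu\,h_x^{\nu,1}\otimes\dots\otimes h_x^{\nu,m},$$
where the $\theta^\nu_x$ are random scalars and the $h_x^{\nu,l}$ are deterministic, with $|\la h_x^{\nu,l},h_{x'}^{\nu,l}\ra|\le k_{\nu,l}(|x-x'|)$. For $I\subset\{1,\dots,m\}$, put $k_{\nu,I}=\prod_{l\in I}k_{\nu,l}$. Then for even $p\ge4$ and $s=p/(p-2)$,
$$(\E\|A\|^p)^{1/p}\le K_{p,m}\,n\sum_\nu\max_x\|\theta_x^\nu\|_p\,\max_I\,[k_{\nu,I}]_s^{1/2}[k_{\nu,I^c}]_s^{1/2}.$$
\end{lemma}
\begin{proof}
Let $W^1,\dots,W^m$ be independent copies of $W$. For a Banach valued $f(W)$, Pisier's inequality \cite[Theorem 2.2]{Pis86} reads $\|f-\E f\|_{L^p}\le\frac\pi2\|W^1(\nabla f)\|_{L^p}$. Apply it $m$ times, each time conditionally on the copies already introduced. The means vanish by hypothesis. It remains to bound, for each $\nu$, the matrix with entries $\theta_xW^1(h_x^1)\cdots W^m(h_x^m)$.

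The noncommutative Khintchine inequality \cite[\S9.8]{Pis03} bounds the $L^p(S_p)$ norm of a Gaussian series by $K_p$ times the larger of the $S_p$ norms of the block row and block column of its coefficients. We use it for $W^1,\dots,W^m$ in turn, given $W$. This gives the bound $K\max_I\|A_I\|_{S_p}$, where
$$A_I=\sum_{x=(i,j)}\theta_x\,(e_i\otimes h_x^I)(e_j\otimes h_x^{I^c})^\top,\qquad h_x^I=\bigotimes_{l\in I}h_x^l .$$
Let $P$ and $Q$ be the Gram matrices, indexed by $D_n$, of the vectors $e_i\otimes h_x^I$ and $e_j\otimes h_x^{I^c}$. With $\theta=\diag(\theta_x)$ we have $\|A_I\|_{S_p}^p=\tr(P\theta Q\theta)^{p/2}$. Entrywise, $|P|\le I_N\otimes T_I$ and $|Q|\le T_{I^c}\otimes I_n$, where $T_I$ denotes a Toeplitz matrix $(k_I(|i-i'|))$ of the appropriate size. Expanding the trace and using H\"older's inequality, we get
$$\E\|A_I\|_{S_p}^p\le\max_x\|\theta_x\|_p^p\,\tr T_I^{p/2}\,\tr T_{I^c}^{p/2}.$$
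Finally, Young's convolution inequality gives $\tr T_I^{p/2}\le(n[k_I]_s)^{p/2}$.
\end{proof}

Suppose that every $k_{\nu,l}$ is at most $K\la\cdot\ra^{-\alpha}$. Since $[\la\cdot\ra^{-l\alpha}]_s\le Kn^{-\min(l\alpha,1/s)}\log n$, the lemma yields
\begin{equation}\label{eq:crude}
(\E\|A\|^p)^{1/p}\le Kn^{\max(1/2,\,1-m\alpha/2)+2/p}\sum_\nu\max_x\|\theta^\nu_x\|_p .
\end{equation}
Next let $A$ have independent centered entries, and let $\varsigma^2$ be the largest sum of their variances over a row or a column. Symmetrization, the noncommutative Khintchine inequality and Rosenthal's inequality give, for even $p$,
\begin{equation}\label{eq:indep}
\E\|A\|^p\le K_p\Bigl(n\varsigma^p+\sum_x\E A_x^p\Bigr).
\end{equation}

Finally, cut $D_n$ into $J\times J$ cells of nearly equal size, and let $\Pi$ be the operator that averages over cells. Given $\eps\in(0,1)$, take $J$ large and then $n$ large. The covariances of $\zeta$ and $\Pi\zeta$ at $(x,x')$, and their cross covariance, are bounded by $K\la x-x'\ra^{-\alpha}$, with $K$ independent of $J$. This is because $|x|^{-\alpha}$ is locally integrable. By \eqref{eq:LM}, they differ by at most $\eps n^{-\alpha}/2$ when $|x-x'|\ge\eps n$. Hence the covariance of $\zeta-\Pi\zeta$ is bounded by $k_\eps(|x-x'|)$, where
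\begin{equation}\label{eq:keps}
k_\eps(d)=K\la d\ra^{-\alpha}\mathbf 1_{d<\eps n}+\eps n^{-\alpha}.
\end{equation}

\subsection{Proof of Theorem \ref{th:strong}}
Given $\zeta$, the matrix $X-a(\zeta)$ has independent centered entries. By \eqref{eq:indep}, its norm is $O_P(n^{1/2+\eps})$ for every $\eps>0$. The field $a(\zeta)-\frac{c_m}{m!}\wick{\zeta^m}$ has rank at least $m+1$. By \eqref{eq:crude} with large $p$, we obtain
\begin{equation}\label{eq:red}
\Bigl\|X-\frac{c_m}{m!}\wick{\zeta^m}\Bigr\|=o_P(n^{1-m\alpha/2}).
\end{equation}
Write $(\Pi\zeta)_x=W(\bar h_x)$ and $A=\wick{\zeta^m}-\wick{(\Pi\zeta)^m}$. Then $\nabla^mA_x=m!(h_x^{\otimes m}-\bar h_x^{\otimes m})$ is a sum of $m$ tensor products, each containing one factor $h_x-\bar h_x$. Choose $p$ so large that $sm\alpha<1$. For $1\le l\le m$,
$$[\la\cdot\ra^{-l\alpha}]_s\le Kn^{-l\alpha},\qquad[k_\eps\la\cdot\ra^{-(l-1)\alpha}]_s\le K(\eps^{1/s-l\alpha}+\eps)n^{-l\alpha}.$$
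So Lemma \ref{lem:key} gives
\begin{equation}\label{eq:cell}
\lim_{J\to\infty}\limsup_{n\to\infty}n^{m\alpha-2}\,\E\bigl\|\wick{\zeta^m}-\wick{(\Pi\zeta)^m}\bigr\|^2=0 .
\end{equation}
By \eqref{eq:LM}, the cell values of $n^{\alpha/2}\Pi\zeta$ converge in law to those of $\mathcal G_J$, jointly for finitely many $J$. The singular values of a matrix $A$ are $n$ times those of the operator with kernel $A_{\lceil nx_1\rceil,\lceil nx_2\rceil}$. Hence the singular values of $n^{m\alpha/2-1}\wick{(\Pi\zeta)^m}$ converge in law to those of $\mathcal K_{m,J}$. The same holds for the difference corresponding to two values of $J$.

By \eqref{eq:cell} and Fatou's lemma, $(\mathcal K_{m,J})_J$ is therefore Cauchy in mean square for the operator norm. Its limit is compact, since each $\mathcal K_{m,J}$ has finite rank. Singular values are $1$-Lipschitz for the operator norm, so \eqref{eq:red} and \eqref{eq:cell} complete the proof.\qed

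\section{Proofs of Theorem \ref{th:edge} and Proposition \ref{prop:reg}}\label{sec:edge}
In Sections \ref{sec:fr} and \ref{sec:upper}, $Y$ is any admissible field of rank at least $m$, with $m\alpha>1$. The symbols $F,\rho,g_l,\mu,e_+$ refer to $Y$. Only the upper bound on $b$ is used there, and not \eqref{eq:LM}.

\subsection{Finite range approximation}\label{sec:fr}
Let $\zeta^L_x=W(h_x^L)$ be the multiple of $(b\mathbf 1_{|\cdot|\le L})*W$ that has the variance of $\zeta_x$. Put $Y^L=\Gamma(\zeta^L,U)$, with spectral density $F^L$. This field is $2L$-dependent. Since $\var(\zeta_0-\zeta_0^L)\le KL^{-\alpha}$, we have
\begin{equation}\label{eq:hL}
|\la h_x-h_x^L,h_{x'}-h_{x'}^L\ra|\le K\min(L^{-\alpha},\la x-x'\ra^{-\alpha}).
\end{equation}

\begin{lemma}\label{lem:approx}
We have $\|F\|_*<\infty$ and $\|F-F^L\|_*\to0$ as $L\to\infty$. If $L=\lfloor n^{1/100}\rfloor$, then $\E\|Y-Y^L\|^2=o(n)$.
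\end{lemma}
\begin{proof}
Stationary functions of white noise have spectral densities. As $F\ge0$, we have $\|F\|_*\le\sum_i(|\rho(i,0)|+|\rho(0,i)|)<\infty$. Let $F^\Delta$ be the spectral density of $Y-Y^L$. By the Hermite expansion of $a$, the covariance of this field is at most $K\la x\ra^{-m\alpha}$, uniformly in $L$. It tends to $0$ pointwise by (iii). Hence $\|F^\Delta\|_*\to0$. Positivity of the joint spectral matrix gives $|F-F^L|\le F^\Delta+2(FF^\Delta)^{1/2}$, and so $\|F-F^L\|_*\to0$.

Now let $L=\lfloor n^{1/100}\rfloor$ and $A=a(\zeta)-a(\zeta^L)$. We have
$$\nabla^mA_x=\bigl(a^{(m)}(\zeta_x)-a^{(m)}(\zeta_x^L)\bigr)h_x^{\otimes m}+a^{(m)}(\zeta_x^L)\bigl(h_x^{\otimes m}-(h_x^L)^{\otimes m}\bigr).$$
The first coefficient is $O(L^{-\alpha/2})$ in every $L^p$. Take $\alpha'\in(1/m,\alpha)$, so that \eqref{eq:hL} is at most $KL^{\alpha'-\alpha}\la x-x'\ra^{-\alpha'}$. Telescope the second term and apply \eqref{eq:crude} with $\alpha'$ and a large $p$. This gives $\E\|A\|^2=o(n)$.

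Given $W$, the entries of $Y-Y^L-A$ are independent and centered. By (iii), their largest conditional variance is $O(n^\eps L^{-\alpha/4})$ in every $L^p$. So \eqref{eq:indep} with large $p$ finishes the proof.
\end{proof}

The $F^L$ are trigonometric polynomials. Therefore $F$ and $F^\top$ map $L^\infty(\T)$ to $C(\T)$, and the functions $M_{l,k}$ and $g_l$ are continuous and even. Also, for every $\eps>0$,
\begin{equation}\label{eq:compact}
\|Ff\|_\infty+\|F^\top f\|_\infty\le K_\eps\|f\|_1+\eps\|f\|_\infty .
\end{equation}

\subsection{Absence of outliers}\label{sec:upper}
\begin{prop}\label{prop:norm}
The LSD of $YY^\top/n$ is $\mu$, and $\|Y\|^2/n\cvp e_+$. Moreover, if $f_1,f_2$ are positive, continuous and even, and
\begin{equation}\label{eq:sub}
1/f_1+Ff_2\le z_1,\qquad 1/f_2+yF^\top f_1\le z_2
\end{equation}
for constants $z_1,z_2$, then $e_+\le z_1z_2$.
\end{prop}
\begin{proof}
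For fixed $L$, the LSD of $Y^L(Y^L)^\top/n$ is given by the tree formula (Lemma \ref{lem:tree}). Let $L\to\infty$, using the Hoffman--Wielandt inequality, Lemma \ref{lem:approx} and \eqref{eq:M}. This proves the first claim.

It now suffices to show that \eqref{eq:sub} implies $\|Y\|^2/n\le z_1z_2+o_P(1)$. Indeed, the first claim then gives $e_+\le z_1z_2$, and we may take $f_l=g_l(\cdot;z)$ with any $z>z_+$. Replacing $(f_1,f_2)$ by $(cf_1,f_2/c)$, we assume $z_1=z_2=z$.

\emph{The free model.} Write a centered random matrix as $A=\sum_i\eta_iA_i$, with deterministic $A_i$ and orthonormal random variables $\eta_i$. Put $\ell(A)=\|\sum_iA_i\otimes\mathsf s_i\|$, where $(\mathsf s_i)$ is a free semicircular family. Then $\ell$ is a seminorm, and
$$\varsigma(A)\le\ell(A)\le2\varsigma(A)\le2(\E\|A\|^2)^{1/2},\qquad\varsigma(A)^2:=\max(\|\E AA^\top\|,\|\E A^\top A\|).$$
Lehner's formula (\cite{Leh}, see also \cite{BBH}) gives, for all positive definite $P$ and $Q$,
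$$\ell(A)\le\max\bigl\{\lambda_1(P^{-1}+\E AQA^\top),\ \lambda_1(Q^{-1}+\E A^\top PA)\bigr\}.$$
Take $A=Y/\sqrt n$ and the Toeplitz matrices $P=T_N(f_1)$, $Q=T_n(f_2)$. We have $T(f)^{-1}\le T(1/f)$. Also
$$\E AQA^\top=T_N(Ff_2^{[n]}),\qquad\E A^\top PA=\tfrac NnT_n(F^\top f_1^{[N]}),$$
where $f^{[n]}$ is the $n$th Fej\'er mean of $f$. These means converge uniformly, so $\ell(Y)\le(z+o(1))\sqrt n$.

\emph{Independent blocks.} Let $L=\lfloor n^{1/100}\rfloor$. Let $\mathcal C$ be the set of $(i,j)$ for which $i+j$ or $i-j$ lies in $[0,5L)$ modulo $L^7$. Each row and column meets $\mathcal C$ in $O(nL^{-6})$ points. The matrix $\mathbf 1_{\mathcal C}Y^L$ is a sum of $(2L+1)^2$ matrices with independent entries, one for each residue class modulo $2L+1$. By \eqref{eq:indep}, $\E\|\mathbf 1_{\mathcal C}Y^L\|^2\le Kn^{1+\eps}L^{-2}=o(n)$.

The complement of $\mathcal C$ consists of blocks of at most $L^{14}$ points, at mutual distance larger than $2L$. On these blocks, truncate the entries of $Y^L$ at level $L$ and recenter them. Call the resulting matrix $A$. By Lemma \ref{lem:approx} and (i), $\E\|Y-A\|^2=o(n)$. Hence also $\ell(A)\le(z+o(1))\sqrt n$.

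Now $A$ is a sum of independent centered matrices of norm at most $R=2L^8$. The covariance matrix of its entries has norm at most $R^2$. In this situation \cite[Corollary 2.7]{BH} and \cite[Corollary 2.2]{BBH} give, with probability tending to one,
$$\|A\|\le\ell(A)+K\bigl(R^{1/2}\varsigma(A)^{1/2}+R^{1/3}\varsigma(A)^{2/3}+R\bigr)\log n .$$
The last term is $o(\sqrt n)$, which proves the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:edge}]
For $m\alpha>1$, apply Proposition \ref{prop:norm} to $X$. The lower bound on $\lambda_j(S)$ follows from the convergence to $\mu$. Let $m\alpha\le1$, and let $f$ be the normalized indicator vector of $\{1,\dots,J\}$. By the ergodic theorem,
$$\lambda_1(S)\ge f^\top Sf\cvp\sum_{|i|<J}(1-|i|/J)\rho(i,0).$$
Since $\rho(i,0)\sim c|i|^{-m\alpha}$ with $c>0$, this tends to infinity with $J$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reg}}
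Put $p_l=-\partial_zg_l>0$. Differentiating \eqref{eq:QVE} gives
\begin{equation}\label{eq:p}
p_1=g_1^2(1+Fp_2),\qquad p_2=g_2^2(1+yF^\top p_1).
\end{equation}
Suppose that $F\ge c$. Integrating \eqref{eq:p} gives $c^2y\int g_1^2\int g_2^2\le1$. As $g_l\ge1/z$, we get
\begin{equation}\label{eq:L2}
\|g_l\|_2\le z/(c\sqrt y).
\end{equation}
One can always take $c=\E v(\zeta_0)>0$, because $X-a(\zeta)$ is an uncorrelated field that is orthogonal to $a(\zeta)$.

(a) We follow the argument of \cite{AEK}. For $m\alpha\ge2$ we have $(\sum_j\rho(i,j)^2)^{1/2}\le K\la i\ra^{-3/2}$. So for $z\le z_++1$,
$$|Fg_2(\omega)-Fg_2(\omega')|\le K\|g_2\|_2\sum_i\min(1,|i||\omega-\omega'|)\la i\ra^{-3/2}\le K|\omega-\omega'|^{1/2}.$$
Thus $1/g_1$ is uniformly $\frac12$-H\"older. If its minimum is $\delta$, then $\int g_1^2\ge c\log(1/\delta)$. By \eqref{eq:L2}, $\delta$ is bounded below. The same holds for $g_2$.

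(b) By scaling, let $v_0=1$, so that $z_+<3$. For $z\le4$, put $M=\max_l\|g_l\|_\infty$. By \eqref{eq:L2}, $\max(1/g_l)\ge\sqrt y/4$. By \eqref{eq:QVE}, the oscillation of $1/g_l$ is at most $\|F_0\|_*M$. Hence $1/M\ge\sqrt y/4-\|F_0\|_*M$, which excludes the value $M=8/\sqrt y$. As $M$ is continuous in $z$ and $M\le1$ at $z=4$, it stays below this value.\qed

\section{A non-central limit theorem for linear statistics}\label{sec:lss}
Let $Y=\Gamma(\zeta,U)$ be admissible of rank at least $m$, with $m\alpha>1$. Assume that $\Gamma$ is smooth, with polynomially bounded derivatives. Let $q\in\{1,2\}$. If $q=2$, we assume in addition that
\begin{equation}\label{eq:parity}
\Gamma(-u,u')\equiv\Gamma(u,u')\qquad\text{or}\qquad\Gamma(-u,-u')\equiv-\Gamma(u,u').
\end{equation}
Put $\dot Y=\partial_u\Gamma(\zeta,U)$ and $\ddot Y=\partial_u^2\Gamma(\zeta,U)$. In terms of the cross spectral densities of the centered fields, let
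$$F^{(1)}=2F_{Y\dot Y},\qquad F^{(2)}=2F_{\dot Y\dot Y}+2F_{Y\ddot Y}.$$
These functions are integrable. The pair $(\zeta_0,\zeta_x)$ is exchangeable, so their Fourier coefficients are the first two derivatives at $u=0$ of the covariance of $\Gamma(\zeta+u,U)$. For $h\in C_c^\infty(\R)$, set
$$\Lc=\frac1N\tr h(YY^\top/n),\qquad\bar Z_n=\frac1{Nn}\sum_{x\in D_n}\wick{\zeta_x^q},\qquad\delta_n=n^{-q\alpha/2}+n^{-0.9}.$$

\begin{prop}\label{prop:lss}
\begin{enumerate}[label=(\alph*)]
\item We have $\E\var(\Lc\mid\zeta)\le Kn^{-1.8}$ and $\var\Lc\le K\delta_n^2$. The constant depends on $h$ only through its support and finitely many derivatives.
\item Let $w>e_+$ and $h(\lambda)=1/(w-\lambda)$ near $[0,e_+]$. Then, in $L^2$,
$$\Lc-\E\Lc=\frac{d_w}{q!}\bar Z_n+o(n^{-q\alpha/2})+O(n^{-0.9}),\qquad d_w=-\partial_w\iint F^{(q)}g_1g_2 ,$$
where the $g_l$ are evaluated at $z=\sqrt w$.
\end{enumerate}
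\end{prop}

\begin{proof}
\emph{Derivative bounds.} Write $|B|=\|B\|_F/n$. Up to a constant, $\Lc=\frac1{2N}\tr h(\Hb(Y)^2)$. By Fourier inversion and Duhamel's formula, its differentials in $Y$ satisfy
\begin{equation}\label{eq:dL}
|\dd\Lc[B]|\le K|B|,\qquad|\dd^2\Lc[B,B']|\le K|B||B'| .
\end{equation}
The Poincar\'e inequality in $U$ gives $\E\var(\Lc\mid\zeta)\le Kn^{-2}\E\max_x\partial_{u'}\Gamma(\zeta_x,U_x)^2\le Kn^{-1.8}$.

Let $\partial_\beta$ be the derivative in $\zeta$ in the direction $\beta\in\R^{D_n}$. With entrywise products,
$$\partial_\beta\Lc=\dd\Lc[\beta\dot Y],\qquad\partial_\beta\partial_{\beta'}\Lc=\dd^2\Lc[\beta\dot Y,\beta'\dot Y]+\dd\Lc[\beta\beta'\ddot Y].$$
Let $\beta,\beta'$ be centered Gaussian vectors, independent of each other and of $(\zeta,U)$. Suppose that their covariances $C,C'$ are bounded by $k(|x-x'|)$ and $k'(|x-x'|)$. Put $\{k\}_s=(n^{-2}\sum_{|x|_\infty<n}k(|x|)^s)^{1/s}$. We claim that for every $s>1$,
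\begin{equation}\label{eq:dir}
\E(\partial_\beta\Lc)^2\le K_s\{k\}_s,\qquad\E(\partial_\beta\partial_{\beta'}\Lc)^2\le K_s\{k\}_{2s}\{k'\}_{2s}.
\end{equation}
Let $\theta=\diag(\dot Y_x)$. For even $p$, expanding the trace as in Lemma \ref{lem:key} gives
$$\E\|\theta C\theta\|_{S_p}^p\le K\bigl(n^2\{k\}_{p/(p-1)}\bigr)^p .$$
By \eqref{eq:dL}, $\E_\beta(\partial_\beta\Lc)^2\le Kn^{-2}\|\theta C\theta\|$, so a large $p$ gives the first bound. The same argument bounds the second moment of $\dd\Lc[\beta\beta'\ddot Y]$ by $K\{kk'\}_s\le K\{k\}_{2s}\{k'\}_{2s}$. Finally, the matrix of $\dd^2\Lc$ has norm at most $Kn^{-2}$. Hence
$$\E_{\beta,\beta'}\bigl(\dd^2\Lc[\beta\dot Y,\beta'\dot Y]\bigr)^2\le Kn^{-4}\|\theta C\theta\|_F\|\theta C'\theta\|_F,$$
and the case $p=2$ proves \eqref{eq:dir}.

Let $\zeta',\zeta''$ be independent copies of $\zeta$. By the Poincar\'e and Jensen inequalities,
\begin{equation}\label{eq:poinc}
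\var\E(\Lc\mid\zeta)\le\E(\partial_{\zeta'}\Lc)^2\quad(q=1),\qquad\var\E(\Lc\mid\zeta)\le\E(\partial_{\zeta'}\partial_{\zeta''}\Lc)^2\quad(q=2).
\end{equation}
For $q=2$ we used that $\E(\Lc\mid\zeta)$ is even by \eqref{eq:parity}. Its gradient is then centered, and the Poincar\'e inequality can be applied twice. If $qs\alpha<2$, then $\{\la\cdot\ra^{-\alpha}\}_{qs}\le Kn^{-\alpha}$. This proves (a), where for $q=2$ and $\alpha\ge0.9$ we use the exponent $0.9$ in place of $\alpha$. In that case $\bar Z_n=O(n^{-0.9})$, and (b) follows too. From now on, assume $q=1$ or $\alpha<0.9$. In particular $m\ge2$ if $q=2$.

\emph{Reduction to cells.} We prove below that for fixed $J$ and cells $B,B'$,
\begin{equation}\label{eq:LLN}
\partial_{\mathbf 1_B}\Lc\to d_wJ^{-2}\quad(q=1),\qquad\partial_{\mathbf 1_B}\partial_{\mathbf 1_{B'}}\Lc\to d_wJ^{-2}\mathbf 1_{B=B'}\quad(q=2)
\end{equation}
in $L^2$. The variable $\tilde\Lc=\Lc-d_w\bar Z_n/q!$ also satisfies \eqref{eq:dir} and \eqref{eq:poinc}, and its limits in \eqref{eq:LLN} are zero. In \eqref{eq:poinc} for $\tilde\Lc$, split each direction as $\Pi\zeta'+(\zeta'-\Pi\zeta')$. The term with only averaged directions contributes $o(n^{-q\alpha})$, because the cell averages have variance $O_J(n^{-\alpha})$. By \eqref{eq:keps} and \eqref{eq:dir}, the other terms contribute at most
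$$K\{k_\eps\}_{qs}\,n^{-(q-1)\alpha}\le K(\eps^{2/(qs)-\alpha}+\eps)\,n^{-q\alpha}.$$
Since $\eps$ is arbitrary, $\var\E(\tilde\Lc\mid\zeta)=o(n^{-q\alpha})$, which gives (b).

\emph{Proof of \eqref{eq:LLN}.} By \eqref{eq:dL} these variables are bounded in $L^4$, so convergence in probability suffices. By Proposition \ref{prop:norm} we may assume $\|Y\|^2/n<e_++\eps$, with $\eps$ small. Then
$$\Lc=\sum_kw^{-k-1}\mathcal M_k,\qquad\mathcal M_k=\frac1N\tr(YY^\top/n)^k .$$
The derivatives of $\mathcal M_k$ in question are at most $Kk^2(e_++\eps)^k(1+|\dot Y|^2+|\ddot Y|)$. So we may treat each $k$ separately.

These derivatives are sums of traces in which one factor $Y$ is replaced by $\mathbf 1_B\dot Y$ or $\mathbf 1_{B\cap B'}\ddot Y$, or two factors are replaced by $\mathbf 1_B\dot Y$ and $\mathbf 1_{B'}\dot Y$. In the first kind of trace, the mean of the new factor is a rank one matrix and contributes $O(n^{-1/2})$. The second kind occurs only for $q=2$, and then $\E\dot Y_0=0$. So all fields may be centered.

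Next replace $\zeta$ by $\zeta^L$. We claim that the error tends to $0$ in probability as $n\to\infty$ and then $L\to\infty$. The matrices $Y,\dot Y,\ddot Y$ change by $o(1)$ in the norm $|\cdot|$. Also $\|Y^L\|\le K\sqrt n$ with probability tending to one, by Proposition \ref{prop:norm}. This settles the traces with one new factor. For two new factors, first replace both $\dot Y$ and $\dot Y^L$ by $\dot Y^{L_0}$, with $L_0$ large and $L\ge L_0$. The error is small uniformly in $L$. The field $\dot Y^{L_0}$ has finite range, so Proposition \ref{prop:norm} gives $\|\dot Y^{L_0}\|=O_P(\sqrt n)$. We can then replace $Y$ by $Y^L$, which proves the claim.

Now apply Lemma \ref{lem:tree}. For $q=2$ we have $F_{Y^L\dot Y^L}=0$ by \eqref{eq:parity}, so two new factors contribute only when they lie on the same edge of the tree. In all cases, exactly one edge is marked. It carries $F^{(q)}$ in place of $F$, and the position factor is $J^{-2}$ for $q=1$ and $J^{-2}\mathbf 1_{B=B'}$ for $q=2$. As $L\to\infty$, the density on the marked edge converges in $L^1$ and the others converge in $\|\cdot\|_*$. So the limit is the position factor times $\iint\Lambda_kF^{(q)}$, where $\Lambda_k$ is the gradient of $F\mapsto\int M_{1,k}$.

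To compute $\Lambda_k$, vary $F$ in \eqref{eq:QVE} for large $z$ and integrate the two equations against $yp_1$ and $p_2$. By \eqref{eq:p},
$$y\int\delta g_1+\int\delta g_2=y\iint\delta F\,(p_1g_2+g_1p_2).$$
The left side is $2y\int\delta g_1$. Comparing coefficients gives $\Lambda_k=k\sum_{i+j=k-1}M_{1,i}(\omega_1)M_{2,j}(\omega_2)$. Hence $\sum_kw^{-k-1}\Lambda_k=-\partial_w(g_1g_2)$, uniformly on $\T^2$, and \eqref{eq:LLN} follows.
\end{proof}

\section{Proof of Theorem \ref{th:fluct}}\label{sec:fluct}
We replace $X$ by a matrix $\tilde X$ with a Gaussian component, locate the random edge of $\tilde X$, and then return to $X$.

\paragraph{Matching four conditional moments.}
Let $a(u)=\E G(u+\tau V_0)$, and fix a small $t\in(0,\inf v)$. We look for a law with the mean and the third and fourth cumulants of $G(u+\tau V_0)$, and with variance $v(u)-t$. Its standardized third and fourth moments must be
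$$\kappa_3(1-t/v)^{-3/2}\qquad\text{and}\qquad3+(\kappa_4-3)(1-t/v)^{-2}.$$
By \ref{A3}, for small $t$ these pairs stay in a compact subset of $\{(k_3,k_4):k_4>1+k_3^2\}$. So for some $R$, the vectors of the first four standardized moments stay in a compact subset of the interior of the moment space of $[-R,R]$.

Consider the densities proportional to $\exp(\sum_{k=1}^4\theta_k\lambda^k)$ on $[-R,R]$. The map from $\theta$ to their first four moments is a diffeomorphism onto that interior \cite[Chapter 9]{BN}. Let $\theta(u)$ give the required moments, and let $Q_\theta$ be the quantile function, which is smooth on $\R^4\times[0,1]$. With $\Phi$ the Gaussian distribution function, set
$$\Gamma(u,u')=a(u)+\sqrt{v(u)-t}\;Q_{\theta(u)}(\Phi(u')),\qquad Y=\Gamma(\zeta,U),\qquad\tilde X=Y+\sqrt t\,Z,$$
where $Z$ is a further independent white noise.

The moments of $G(u+\tau V_0)$ are smooth in $u$, with polynomially bounded derivatives. Hence $\Gamma$ satisfies the hypotheses of Section \ref{sec:lss}. The construction respects reflections, so \eqref{eq:parity} holds if $G$ is even or odd. Given $\zeta$, both $X$ and $\tilde X$ have independent entries, and their first four moments agree. The field $Y$ has rank $m$ and spectral density $F^Y=F-t$. Its function $F^{(q)}$ is the one in \eqref{eq:sigma}. A superscript $Y$ will mark the other objects attached to $Y$.

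\paragraph{The deterministic edge.}
For $w>e_+^Y$, put $\gf(w)=\int(w-\lambda)^{-1}\dd\mu^Y(\lambda)$ and
$$\phi(w)=\Xi(w,\gf(w)),\qquad\Xi(w,g)=w(1+ytg)^2+t(1-y)(1+ytg).$$
Let $\tilde\gf=y\gf+(1-y)/w$, $A=1+yt\gf$ and $B=1+t\tilde\gf$, so that $\phi=wAB$. Then $\phi(w)-w$ is a non-constant power series in $1/w$ with nonnegative coefficients. Hence $\phi''>0$.

\begin{lemma}\label{lem:subord}
The function $\phi$ has a critical point $w_*>e_+^Y$, and $\phi(w_*)=e_+$. For $w>w_*$ and $z=\sqrt{\phi(w)}$,
\begin{equation}\label{eq:subord}
g_1(\cdot;z)=\sqrt{B/A}\;g_1^Y(\cdot;\sqrt w),\qquad g_2(\cdot;z)=\sqrt{A/B}\;g_2^Y(\cdot;\sqrt w).
\end{equation}
\end{lemma}
\begin{proof}
We have $\int g_1^Y=\sqrt w\,\gf$ and $\int g_2^Y=\sqrt w\,\tilde\gf$. So for every $w>e_+^Y$, the right sides of \eqref{eq:subord} solve \eqref{eq:QVE} with $z=\sqrt{\phi(w)}$. By Proposition \ref{prop:norm}, $\phi\ge e_+$. Let $w_*=\inf\{w>e_+^Y:\phi'(w)>0\}$, so that $\phi>e_+$ on $(w_*,\infty)$. For large $z$, the solution of \eqref{eq:QVE} bounded by $2/z$ is unique by contraction. Hence \eqref{eq:subord} holds for large $w$, and by analyticity for all $w>w_*$.

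Let $w\in(w_*,w_*+1)$. Then
$$1/g_1+F^Yg_2=z_1,\qquad1/g_2+y(F^Y)^\top g_1=z_2,$$
with constants satisfying $z_1z_2=w$. By \ref{A4}, the $g_l$ and $z_l$ are bounded above and below, uniformly in $w$. Put $P=1+\int p_1$. Since $\int p_2=y\int p_1+(1-y)z^{-2}$, relations \eqref{eq:compact} and \eqref{eq:p} give $\|p_l\|_\infty\le KP$. For $f_l=g_l+\eps p_l/P$, \eqref{eq:p} now yields
$$\frac1{f_1}+F^Yf_2\le z_1-\frac\eps P\Bigl(1+t\int p_2\Bigr)+K\eps^2\le z_1-c\eps+K\eps^2,$$
and likewise for the second equation. Fix a small $\eps$ and apply Proposition \ref{prop:norm} to $Y$. We get $e_+^Y\le w-c$, with $c$ independent of $w$. Thus $w_*>e_+^Y$, and so $\phi'(w_*)=0$.

By \eqref{eq:subord}, $g_1g_2=g_1^Yg_2^Y$. The $w$-derivative of this product is negative at $w_*$, so its $z$-derivative blows up as $w\downarrow w_*$. This rules out $\phi(w_*)>e_+$.
\end{proof}

Put $\Xi_*=\partial_g\Xi(w_*,\gf(w_*))>0$. The relation $\phi'(w_*)=0$ reads $A^2+\Xi_*\gf'=0$. By \eqref{eq:QVE} and \eqref{eq:subord},
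$$\iint Fg_1g_2=z\int g_1-1=\frac{\phi\,\gf}{A}-1 .$$
The $w$-derivative of the last expression at $w_*$ is $e_+\gf'/A^2=-e_+/\Xi_*$. Therefore the limit \eqref{eq:sigma} exists, and
\begin{equation}\label{eq:sigma2}
\sigma=\frac{\Xi_*}{q!}\iint F^{(q)}\bigl(-\partial_w(g_1^Yg_2^Y)\bigr)\Big|_{w=w_*}=\frac{\Xi_*\,d_{w_*}}{q!},
\end{equation}
where $d_w$ is the constant of Proposition \ref{prop:lss} for $Y$. The weight $-\partial_w(g_1^Yg_2^Y)$ is positive, which proves the last assertion of the theorem.

\paragraph{The random edge.}
Fix a compact interval $I\subset(e_+^Y,\infty)$ with $w_*$ in its interior. Fix a smooth cutoff $\psi_0$, equal to $1$ near $[0,e_+^Y]$, whose compact support is disjoint from $I$. Put
$$\gf_n(w)=\frac1N\sum_j\frac{\psi_0(\lambda_j)}{w-\lambda_j},\qquad\lambda_j=\lambda_j(YY^\top/n).$$
Let $\Xi_n$ be $\Xi$ with $y_n=N/n$ in place of $y$, and let $\mathcal E_n[f]=\min_{w\in I}\Xi_n(w,f(w))$. Define
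$$\hat E_n=\mathcal E_n[\gf_n],\qquad E_n=\mathcal E_n[\E(\gf_n\mid\zeta)],\qquad e_n=\mathcal E_n[\E\gf_n].$$
The three arguments converge to $\gf$ uniformly on $I$, in probability. So the three values tend to $e_+$, and the minimizers tend to $w_*$.

For two such arguments $f,\tilde f$, the difference $\mathcal E_n[f]-\mathcal E_n[\tilde f]$ lies between the values of $\Xi_n(w,f(w))-\Xi_n(w,\tilde f(w))$ at the two minimizers. It therefore equals
$$\Xi_*\,(f-\tilde f)(w_*)+o_P(1)\,\|f-\tilde f\|_{C^1(I)}.$$
We bound the $C^1$ norm by the Sobolev $H^2$ norm, and apply Proposition \ref{prop:lss}(a) to the $w$-derivatives of $\gf_n$. Together with Proposition \ref{prop:lss}(b) and \eqref{eq:sigma2}, this gives
\begin{equation}\label{eq:En}
\hat E_n-E_n=O_P(n^{-0.9}),\qquad E_n-e_n=\sigma\bar Z_n+o_P(n^{-q\alpha/2})+O_P(n^{-0.9}).
\end{equation}

\paragraph{The matrix $\tilde X$.}
We use the Gaussian case of \cite[Theorems 2.1 and 2.2]{ZLP}, rescaled by $t$. Let $\Delta$ be a deterministic rectangular diagonal matrix with $\|\Delta\|^2/n$ bounded. Put $f_n(w)=N^{-1}\tr(w-\Delta\Delta^\top/n)^{-1}$ and $\phi_n(w)=\Xi_n(w,f_n(w))$. Suppose that $\phi_n$ has a critical point $w_n\ge\|\Delta\|^2/n+c$. Then the following hold.
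\begin{enumerate}[label=(\Roman*)]
\item We have $n^{2/3}\gamma_n^{-1}\bigl(\|\Delta+\sqrt tZ\|^2/n-\phi_n(w_n)\bigr)\cvw\chi$, where
$$\gamma_n^3=\frac{(1+y_ntf_n(w_n))^4\,\phi_n''(w_n)}{2y_n^2f_n'(w_n)^2}.$$
\item There are constants $c',K$ such that, with probability tending to one, all entries of $(\Hb(\Delta+\sqrt tZ)-z)^{-1}$ are bounded by $K$ for all $z$ with $|z-\phi_n(w_n)^{1/2}|\le c'$ and $\Im z\ge n^{-0.9}$.
\end{enumerate}
Statement (II) is a weak form of their entrywise local law. The deterministic approximations in that law are bounded, because the subordination function stays near $w_n$ on this domain.

Condition on $(\zeta,U)$, and let $\Delta$ carry the singular values of $Y$. The law of $Z$ is orthogonally invariant on both sides. By Proposition \ref{prop:norm} and Lemma \ref{lem:subord}, every subsequence has a further subsequence along which, almost surely, the hypothesis holds, $\phi_n(w_n)=\hat E_n$ eventually, and $\gamma_n$ tends to a constant $\gamma>0$. So (I) and \eqref{eq:En} give, for every real $\lambda$,
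\begin{equation}\label{eq:TWtilde}
\P\bigl(\|\tilde X\|^2/n\le E_n+\gamma\lambda n^{-2/3}\mid\zeta\bigr)\cvp\P(\chi\le\lambda).
\end{equation}

Let $E$ be any $\zeta$-measurable variable with $E\cvp z_+$. Put $\eta=n^{-0.7}$, $z_l=E+\mathrm i\pi\eta(2l+1)$ and $\eps=1/40$. For an $N\times n$ matrix $M$, let $\mathcal R(z)=(\Hb(M)-z)^{-1}$ and
$$\mathcal Q(M)=\sum_{l=0}^n\sum_{i,j}|n^{-\eps}\mathcal R_{ij}(z_l)|^{160}.$$
We claim that $\mathcal Q(\tilde X)\cvp0$. In the singular basis of $Y$, the entries of $\mathcal R(z_l)$ are bounded, by (II) or by $1/\Im z_l$. The law of $\Hb(\Delta+\sqrt tZ)$ and the event in (II) are invariant under conjugation by $\diag(\iota_1,\dots,\iota_N,\iota_1,\dots,\iota_n)$, for any signs $\iota_j$. Take these signs independent and uniform. On that event, an entry in the original basis becomes a Rademacher polynomial of degree two with bounded $L^2$ norm. By hypercontractivity, all its moments are bounded. Hence the expectation of $\mathcal Q(\tilde X)$ on that event is $O(n^{3-160\eps})=o(1)$, which proves the claim.

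\paragraph{Comparison of $X$ and $\tilde X$.}
Let $\vartheta(\lambda)=(1+e^{-(\lambda-E)/\eta})^{-1}$. The partial fraction expansion of $\tanh$ gives
$$\mathcal N(M):=\tr\vartheta(\Hb(M))=\frac{N+n}2+2\eta\sum_{l\ge0}\Re\tr\mathcal R(z_l).$$
Let $\partial$ be the derivative in one entry of $M$, and let $1\le k\le5$. Suppose that $\mathcal Q(M)\le2$, so that $|\mathcal R_{ij}(z_l)|\le2n^\eps$ for $l\le n$.

The quantity $\partial^k\tr\mathcal R$ is $n^{-k/2}$ times a bounded number of products of one entry of $\mathcal R^2$ and $k-1$ entries of $\mathcal R$. The Ward identity gives $|(\mathcal R^2)_{ij}|\le\max_i|\mathcal R_{ii}|/\Im z$. For $l>n$ we use $\|\mathcal R(z_l)\|\le1/\Im z_l$ instead. Summing over $l$, we get
$$|\partial^k\mathcal N|\le Kn^{-k/2+k\eps}\log n .$$
The sum $\mathcal Q$ has $O(n^3)$ terms. So H\"older's inequality gives
$$|\partial^k\mathcal Q|\le Kn^{-k/2+k\eps+3k/160}\le Kn^{-k/2+2k\eps}.$$

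Let $\psi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Let $\Psi$ be either $\psi(\mathcal Q)$ or $\psi(\mathcal Q)\psi(\mathcal N)$. Because of the cutoff, $|\partial^5\Psi|\le Kn^{-5/2+10\eps}$ for \emph{every} matrix $M$. Given $\zeta$, replace the entries one at a time and expand to fourth order. The first four moments match, so
$$|\E(\Psi(X)-\Psi(\tilde X)\mid\zeta)|\le Kn^{-5/2+10\eps}\sum_{x\in D_n}\la\zeta_x\ra^K=O_P(n^{-1/4}).$$
The first choice of $\Psi$ shows that $\psi(\mathcal Q(X))\cvp1$. The second then gives
$$\E\bigl(\psi(\mathcal N(X))-\psi(\mathcal N(\tilde X))\mid\zeta\bigr)\cvp0 .$$
With $\eta'=\eta\log^2n=o(n^{-2/3})$, we have for large $n$ and all $M$
$$\mathbf 1\{\|M\|/\sqrt n\le E-\eta'\}\le\psi(\mathcal N(M))\le\mathbf 1\{\|M\|/\sqrt n\le E+\eta'\}.$$
Take $E=(E_n+\gamma\lambda n^{-2/3})^{1/2}\pm\eta'$. Since the law of $\chi$ is continuous, \eqref{eq:TWtilde} also holds for $X$.

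\paragraph{Conclusion.}
Put $\chi_n=n^{2/3}(\lambda_1(S)-E_n)/\gamma$. We have shown that the conditional law of $\chi_n$ given $\zeta$ converges in probability to the law of $\chi$. So $\chi_n$ is asymptotically independent of $\bar Z_n$. By \eqref{eq:En},
$$\lambda_1(S)=e_n+\gamma n^{-2/3}\chi_n+\sigma\bar Z_n+o_P(n^{-q\alpha/2}+n^{-2/3}).$$
If $q\alpha>4/3$, then $\bar Z_n=O_P(\delta_n)=o_P(n^{-2/3})$. If $q\alpha\le4/3$, then $n^{q\alpha/2}\bar Z_n\cvw Z_q$ by \cite{DM}. The three statements follow.\qed

\appendix
\section{The tree formula}
The following is a version, with several fields and with cells, of the moment computation of \cite{AZ}.

Fix $L$ and $J$. Let $Y^1,\dots,Y^{2k}$ be centered fields of the form $\Gamma_l(\zeta_x^L,U_x)$, with all moments finite. Their cross covariances are even and finitely supported. Let each $B_l$ be a cell or all of $D_n$, and put $A_l=\mathbf 1_{B_l}Y^l$.

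In a rooted plane tree $T$ with $k$ edges, call the vertices at even depth rows and the others columns. Let $v(T)$ be the number of rows. The contour walk crosses each edge $e$ at two steps $l,l'$. Let $F_e$ be the cross spectral density of $Y^l$ and $Y^{l'}$, evaluated at the variables attached to the row and the column of $e$. Assign independent uniform row and column indices to the vertices, and let $\pi_T$ be the limiting probability that step $l$ lies in $B_l$ for every $l$.

\begin{lemma}\label{lem:tree}
In $L^2$,
$$\frac1{Nn^k}\tr(A_1A_2^\top\cdots A_{2k-1}A_{2k}^\top)\longrightarrow\sum_T\pi_T\,y^{v(T)-1}\int_{\T^{k+1}}\prod_eF_e .$$
If every $A_l$ equals $Y^L$, the limit is $\int M_{1,k}$, computed from $F^L$.
\end{lemma}
\begin{proof}
Expand the trace over closed walks, and expand each expectation in cumulants. Only partitions of the $2k$ steps without singletons occur. A cumulant vanishes unless its sites are within a bounded distance of each other. For a given partition, identify the row vertices of all steps in a block, and also their column vertices. The quotient is a connected graph with at most as many edges as blocks. If it has $v$ vertices, the partition contributes $O(n^{v-k-1})$. So only pairings whose quotient is a tree survive. These correspond to rooted plane trees.

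For such a tree, sum first over one index for each vertex. After normalization this gives $\pi_Ty^{v(T)-1}+o(1)$. It remains to sum over the bounded differences between the indices of successive visits to a vertex. There is one difference for each incident edge, and the only constraint is that the differences at each vertex add up to zero. Write each constraint as an integral over $\T$. The covariances are even, so the sum is $\int\prod_eF_e$.

The variance involves only partitions that connect two walks. Their quotients have at most $2k+1$ vertices, while the normalization has order $n^{2k+2}$. So the variance is $O(1/n)$. Finally, cutting a tree at the first return to the root gives the recursion \eqref{eq:M}.
\end{proof}

\end{document}
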